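# Classification of integrable Vlasov-type equations in any space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrability of a Vlasov-type equation with any number of space variables and fields leads to a functional equation. We find all its non-degenerate solutions with non-collinear particle velocities in terms of line bundles on algebraic curves. For one field, we show that the hypergeometric list of Odesskii, Pavlov and Sokolov is complete in every dimension. In dimension one, this list already follows from a single three-component reduction.

## 1. Introduction

Let $x=(x^1,\dots,x^d)$ and $p=(p_1,\dots,p_d)$. We study the Vlasov-type equation
$$
\Lambda_t=\sum_{a=1}^d\big(\psi_{p_a}\Lambda_{x^a}-\psi_{x^a}\Lambda_{p_a}\big),\qquad \psi=\psi(U(x,t),p),\quad U=(U_1,\dots,U_n).\tag{1}
$$
It is the Liouville equation associated with $S_t=\psi(U,\nabla S)$. Up to sign, $\psi_p$ is the velocity of a particle. All functions below are complex analytic, and the classification is local.

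**Example 1** (*the Vlasov equation*). Let $\psi=\frac12\sum p_a^2+U$. For $d=1$ one gets the Benney chain, whose hydrodynamic reductions were described by Gibbons and Tsarev [2].

**Example 2** (*contact Lax functions*). Let $d=2$ and $\psi=p_2W(U,p_1/p_2)$. Sergyeyev [8] built (3+1)-dimensional systems from pairs of such functions, with $W$ polynomial, rational or algebraic in $p_1/p_2$.

Odesskii, Pavlov and Sokolov [1] classified the equations (1) with $d=n=1$ that are integrable by hydrodynamic reductions. Their generic solution is hypergeometric. For $d=1$ and several fields, large families were constructed in [4, 6], and Odesskii [7] obtained Gibbons–Tsarev systems from moduli spaces of curves. We know of no classification for $d\ge2$.

In this paper $d$ and $n$ are arbitrary. We use the multidimensional method of hydrodynamic reductions [3], with the usual non-degeneracy condition that the Loewner equations have a pole (cf. [5, 7]). This condition is automatic for the functions nonlinear in $p$ considered in [1]. The results are as follows.

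- Theorem 1 describes all non-degenerate integrable $\psi$ whose velocities $\psi_p(U,\cdot)$ do not lie on a straight line. The graph of such a function is a cone over a plane algebraic curve, and every genus occurs.
- The velocities then lie on a plane algebraic curve of degree at most $n$. This bound is sharp. For $n=2$ there are exactly three equations.
- For $n=1$ and any $d$, every non-degenerate integrable equation reduces to one from the list of [1] (Theorem 2).

The remaining case of collinear velocities with $n\ge2$ contains the one-dimensional problem with several fields. We do not classify it.

## 2. Hydrodynamic reductions

Put $x^0=t$ and $P=(P_0,\dots,P_d)=(\psi,p)$, so that $P$ runs over the graph $\Sigma_u\subset\mathbb C^{d+1}$ of $\psi(u,\cdot)$. For $\theta\in\mathbb C^{d+1}$ write
$$
\nabla_\theta=\sum_{a=1}^d\theta_a\partial_{p_a},\qquad D_\theta=\theta_0-\nabla_\theta\psi .
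$$
Thus $D_\theta=0$ means that $\theta$ is tangent to $\Sigma_u$.

Let the functions $r^1,\dots,r^N$ satisfy the diagonal systems
$$
dr^i\wedge\sum_{a=0}^d\theta^i_a(\mathbf r)\,dx^a=0,\qquad i=1,\dots,N.\tag{2}
$$
These systems commute when $\partial_j\theta^i\in\operatorname{span}(\theta^i,\theta^j)$ for $i\ne j$, where $\partial_j=\partial/\partial r^j$ [9, 3]. Substitution of $U=u(\mathbf r)$ and $\Lambda=\Lambda(\mathbf r,p)$ into (1) gives
$$
D_{\theta^i}\,\partial_i\Lambda+(\psi_u\cdot\partial_iu)\,\nabla_{\theta^i}\Lambda=0 .
$$
We speak of a *hydrodynamic reduction* if these equations have $d$ solutions that are independent as functions of $p$. Taking these solutions as parameters, we obtain the equivalent requirement that the Loewner equations
$$
\partial_iP=\frac{\psi_u\cdot\partial_iu}{D_{\theta^i}}\;\theta^i\tag{3}
$$
be compatible.

We call $\psi$ *integrable* if (3) is compatible by virtue of a Gibbons–Tsarev system
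$$
\partial_iu=\xi(u,\theta^i),\qquad
\partial_j\theta^i=\alpha(u,\theta^i,\theta^j)\,\theta^i+\beta(u,\theta^i,\theta^j)\,\theta^j\quad(i\ne j)\tag{4}
$$
which is in involution for all $N$. The $\theta^i$ range over an open cone. The vector field $\xi_\theta=\xi(u,\theta)\cdot\partial_u$ is holomorphic and homogeneous of degree one in $\theta$. The functions $\alpha,\beta$ are meromorphic and homogeneous of bidegrees $(0,1)$ and $(1,0)$.

Modulo reparametrizations of the $r^i$, the reductions then depend on $dN$ functions of one variable. For $d=n=1$ and $\theta^i\parallel(\psi_p(u,p^i),1)$ this is the definition of [1].

The relation $\partial_i\partial_ju=\partial_j\partial_iu$ shows that the $\xi_\theta$ span an involutive distribution. Its first integrals are constant on all reductions, so we treat them as parameters and restrict to a generic leaf. Thus the $\xi_\theta$ are assumed to span the tangent space of the fields.

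Put
$$
c_\theta=\frac{\xi_\theta\psi}{D_\theta},\qquad \delta_\eta=\sum_{a=0}^d\eta_a\partial_{\theta_a}.\tag{5}
$$
The function $c_\theta$ has degree zero in $\theta$, and (3) reads $\partial_iP=c_{\theta^i}\theta^i$. Set $\theta=\theta^i$, $\eta=\theta^j$, and take the coefficient of $\theta$ in $\partial_j\partial_iP=\partial_i\partial_jP$. This gives the functional equation
$$
\xi_\eta c_\theta+\beta(\theta,\eta)\,\delta_\eta c_\theta+\alpha(\theta,\eta)\,c_\theta
=c_\eta\big(\beta(\eta,\theta)-\nabla_\eta c_\theta\big).\tag{6}
$$

We call the equation *non-degenerate* if $\psi_{pp}\not\equiv0$ and $c_\theta$ has a pole, that is, $D_\theta=0$ and $\xi_\theta\psi\ne0$ at some point. The set $D_\theta=0$ is parametrized by $u,p,\theta_1,\dots,\theta_d$, so we may also assume $\nabla_\theta D_\theta\ne0$ there. We call such a point a *base point* and work near it. The left side of (6) has no pole along $D_\eta=0$. Therefore
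$$
\beta(\eta,\theta)=\nabla_\eta c_\theta\qquad\text{on }\ D_\eta=0.\tag{7}
$$

Three kinds of transformations will be used.

1. Affine transformations of $P$ preserve integrability. They come from linear changes of $(t,x)$ and from adding a linear function to $S$.
2. A rescaling $\theta\to\rho(u,\theta)\theta$, with $\rho$ of degree zero, preserves the form of (4) and divides $c_\theta$ by $\rho$.
3. We call $\psi$ and $\tilde\psi$ *equivalent* if $\psi(u(w),p)=\tilde\psi(\tilde u(w),p)$ for some submersions $u(w)$, $\tilde u(w)$. This allows changes of the fields and the addition or removal of fields on which $\psi$ does not depend.

**Lemma.** *Suppose that at base points of two non-degenerate integrable equations, with field values $u_0$ and $\tilde u_0$, we have $\psi=\tilde\psi$ and $c_\theta=\rho(\theta)\tilde c_\theta$ as germs in $(\theta,p)$. Then $\psi$ and $\tilde\psi$ are equivalent.*

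*Proof.* Choose a nearby $p^\circ$ at which $c_\theta\neq0,\infty$, and rescale both systems so that $c_\theta(p^\circ)=1$. Formula (7) expresses $\beta$ through $\psi$ and $c$. Equation (6) at $p^\circ$ gives $\alpha(\theta,\eta)=\beta(\eta,\theta)-\nabla_\eta c_\theta(p^\circ)$. Hence (5) and (6) express $\xi_\eta\psi$ and $\xi_\eta c$ through $\psi$ and $c$ by universal formulas containing no $u$-derivatives.

Along a trajectory of $\xi_\eta$, with $\eta$ fixed, these formulas determine the Taylor coefficients of $(\psi,c)$ in the time variable recursively. So the two pairs $(\psi,c)$ remain equal along the flows of $\xi_\eta$ and $\tilde\xi_\eta$. Choose finitely many $\eta$ for which these vector fields span both tangent spaces. The compositions of their flows are the required submersions. ∎

## 3. Particular solutions

Some non-degeneracy condition is needed for a classification. For an arbitrary function $H$,
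$$
\psi=u_0+H(p_1-u_1,\dots,p_d-u_d)
$$
is integrable with $\xi(u,\theta)=\theta$, $c_\theta=1$ and $\alpha=\beta=0$. In its reductions the fields form a gradient, which can be absorbed into $S$.

The following solutions are non-degenerate. Their integrability is proved in Section 4.

**Case 1.** Let $d=2$, $s=p_2$, $z=p_1/p_2$, and
$$
\psi=sW(z),\qquad W=z^n+u_1z^{n-1}+\dots+u_n,\qquad n\ge2.
$$
These are the polynomial Lax functions of [8]. Write $\theta=w\,(W'(y),1,0)+b\,(W(y),y,1)$. Then $c_\theta=s/(y-z)$, and the Loewner equations are
$$
\partial_iz=\frac{w_i}{y_i-z}+b_i,\qquad \partial_i\log s=\frac{b_i}{y_i-z}.
$$
System (4) becomes
$$
\partial_jy_i=\frac{w_j}{y_j-y_i}+b_j,\qquad
\partial_jw_i=\frac{2w_iw_j}{(y_i-y_j)^2},\qquad
\partial_jb_i=\frac{b_iw_j+b_jw_i}{(y_i-y_j)^2},
$$
$$
\sum_{l=1}^n z^{n-l}\,\partial_iu_l=w_i\frac{W'(y_i)-W'(z)}{y_i-z}+b_i\Big(\frac{W(y_i)-W(z)}{y_i-z}-W'(z)\Big).
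$$
For $b_i=0$ the first line is the system of [2].

**Case 2.** Let $d=2$, and define $\psi$ by $F(\psi,p_1,p_2)=0$. Here $F=0$ runs over the plane curves of degree $m$ and geometric genus $g$ through $m+1-g$ fixed generic points. One can take any $g\ge0$ and any $m\ge\max(2,2g+1)$.

**Case 3.** For any $d\ge2$, define $\psi=P_0$ by the quadric of rank three
$$
\sum_{0\le a<b\le d}u_au_b\,(z_a-z_b)^2P_aP_b=0,
$$
with (redundant) fields $u_a,z_a$.

## 4. General solution

Let $d\ge2$. Take a compact Riemann surface $C$ of genus $g$ and a line bundle $L$ of degree $m\ge2$ with $H^1(C,L)=0$. Let $X$ be the product of the total space of $L^{-1}$ and $\mathbb C^{d-2}$. It has charts $(z,s,\sigma)$, where $z$ is a coordinate on $C$, $s$ is a linear fibre coordinate and $\sigma\in\mathbb C^{d-2}$. We allow all changes of charts of the form
$$
z\to\zeta(z),\qquad s\to\rho(z)s,\qquad \sigma\to\sigma+s\varphi(z).\tag{8}
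$$
They preserve the class of *admissible functions*
$$
s\lambda(z)+A(\sigma),\qquad A\ \text{affine}.
$$
By the Riemann–Roch theorem, the holomorphic admissible functions on $X$ form a space $\mathcal H$ of dimension $h=m-g+d$.

Choose a finite non-empty set $Q\subset C$ and an integer $\nu>m$. At each point of $Q$ mark a chart centred there, up to changes (8) that are the identity modulo $z^\nu$. **The fields $u$ are local moduli of $X$ with these marked charts.**

Fix a linear map $\ell$ with constant coefficients and values in $\mathbb C^h$. Its arguments are the coefficients of $A$ and the first $\nu$ Taylor coefficients of $\lambda$ in each marked chart. Assume that $\ell$ is invertible on $\mathcal H$. For constant vectors $E_a\in\mathbb C^h$, define $P_0,\dots,P_d\in\mathcal H$ by $\ell(P_a)=E_a$, and set
$$
\psi=P_0(u;z,s,\sigma),\qquad p_a=P_a(u;z,s,\sigma),\quad a=1,\dots,d.\tag{9}
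$$
Write $P=sR(z)+A(\sigma)$. We require that $R,R',R''$ and the vectors $\partial A/\partial\sigma_l$ form a basis at a generic point. Then the image of $P$ is a cone over a plane curve other than a line. We also require that this cone be locally a graph over $p$, which can be arranged by a linear transformation. Thus (9) defines $\psi(u,p)$ parametrically.

**Theorem 1.** *Every function (9) is integrable and non-degenerate, and its velocities are not collinear. Conversely, let $\psi$ be a non-degenerate integrable function, with any $d\ge2$ and any $n$, whose velocities are not collinear. Then near a generic base point $\psi$ is equivalent to a function (9).*

### 4.1. Integrability

We use Schiffer variations. Odesskii [7] used them in the same way for the moduli of curves alone.

The infinitesimal transformations (8) form a locally free sheaf $\mathcal G$ on $C$. It has a filtration with quotients $T_C$, $\mathcal O$ and $L^{\oplus(d-2)}$. Since $\nu>m\ge2$, we have $H^0(\mathcal G(-\nu Q))=0$.

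By standard deformation theory, the local moduli space is smooth, carries a universal family, and has tangent space $H^1(\mathcal G(-\nu Q))$ (cf. [10]). Concretely, one chooses in turn a curve with jets of coordinates, a line bundle with jets of trivializations, and the jets of $\varphi$ modulo global sections of $L$. These three choices correspond to $H^1$ of the three twisted quotients.

Take $y\in C\setminus Q$ and a polar part
$$
\varpi=\frac{w\,\partial_z+b\,s\partial_s+s\,\tau\cdot\partial_\sigma}{y-z}.\tag{10}
$$
The cohomology sequence of $\mathcal G(-\nu Q)\subset\mathcal G(y-\nu Q)$ gives a unique tangent vector $\xi$ to the moduli space and a unique lift $\hat\xi$ to the universal family with the following properties.

- In each chart $\hat\xi=\xi+Y$, where $Y$ is a section of $\mathcal G$ whose only singularity is $\varpi$.
- In the marked charts $Y=O(z^\nu)$.

In particular, a lift of this kind without poles is zero.

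As $y$ runs over an open set, the vectors $\xi$ span the tangent space. Indeed, by Serre duality a covector annihilating them is a section of $\mathcal G^*\otimes K_C(\nu Q)$ that vanishes on this open set.

Let $k_y$ be the admissible function with the single pole $s/(y-z)$ and with $\ell(k_y)=0$. It exists because $H^1(L)=0$, and it is unique. Each function $\hat\xi P_a$ is admissible, and $\ell(\hat\xi P_a)=\xi E_a=0$. Comparing poles, we get
$$
\hat\xi P=k_y\,\theta,\qquad \theta=wR'(y)+bR(y)+dA(\tau).\tag{11}
$$
For generic $y$ and $w\neq0$, the map $(y,w,b,\tau)\mapsto\theta$ is locally invertible, so $\xi=\xi_\theta$. Formula (11) gives $\xi_\theta\psi=k_yD_\theta$. Thus $c_\theta=k_y$, which has a pole.

Now take polar parts $\varpi_1,\dots,\varpi_N$ at distinct points. For $j\ne i$ the field $\hat\xi_j$ is regular at $y_i$. Define $\partial_j\varpi_i$ by transporting $\varpi_i$ along this field. Equivalently, $\partial_jY_i+[Y_j,Y_i]$ is to be regular at $y_i$.

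The commutator $[\partial_i+Y_i,\partial_j+Y_j]$ then defines a lift without poles, so it vanishes on the universal family. This proves $\partial_i\partial_ju=\partial_j\partial_iu$ and the compatibility of (3). Transport along commuting fields commutes, so also $\partial_j\partial_l\varpi_i=\partial_l\partial_j\varpi_i$ for distinct $i,j,l$.

Finally, (11) and $\hat\xi_j\hat\xi_iP=\hat\xi_i\hat\xi_jP$ give
$$
k_{y_i}\partial_j\theta^i\equiv k_{y_j}\partial_i\theta^j\pmod{\theta^i,\theta^j}.
$$
The functions $k_{y_i}$ and $k_{y_j}$ are linearly independent, so $\partial_j\theta^i\in\operatorname{span}(\theta^i,\theta^j)$. We have obtained an involutive system (4). The conormals $(1,-\psi_p)$ of the cone span a space of dimension three, so the velocities are not collinear. This proves the first half of Theorem 1.

The cases of Section 3 correspond to the following data.

- In Case 1, $g=0$, $m=n$ and $Q=\{\infty\}$. In the marked coordinate $\zeta$ the conditions are $A=0$ and $R=(1,\zeta^{n-1},\zeta^n)+O(\zeta^{n+1})$.
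- In Case 2, one prescribes $A=0$ and the values of $R$ at $m+1-g$ marked points.
- In Case 3, $g=0$ and $m=2$. One requires $A(0)=0$, and that $P$ equal the coordinate vectors at the points $(z,s,\sigma)=(0,1,0)$ of $d+1$ marked charts.

### 4.2. Completeness

We solve (6) in five steps. Unless stated otherwise, $u$ is fixed.

**Step 1. The Hessian of $\psi$ has rank one.** Fix $\theta$ and write $c=c_\theta$. In (7) put $\eta=(\bar\eta\cdot\psi_p,\bar\eta)$ with $\bar\eta\in\mathbb C^d$, and differentiate with respect to $p$:
$$
c_{pp}\,\bar\eta=\frac{\partial\beta(\eta,\theta)}{\partial\eta_0}\,\psi_{pp}\,\bar\eta .
$$
This holds for an open set of $\bar\eta$. Hence $\operatorname{im}c_{pp}\subset\operatorname{im}\psi_{pp}$, and by symmetry $\ker\psi_{pp}\subset\ker c_{pp}$. On the quotient by $\ker\psi_{pp}$, the operator $\psi_{pp}^{-1}c_{pp}$ has an open set of eigenvectors, so it is scalar. Thus
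$$
c_{pp}=\mu\,\psi_{pp}\tag{12}
$$
for a meromorphic function $\mu(p)$.

If $\mu$ were constant, $c-\mu\psi$ would be affine and $c$ would have no pole. So $\mu_p\not\equiv0$. Cross-differentiation of (12) gives $\mu_{p_a}\psi_{p_bp_l}=\mu_{p_b}\psi_{p_ap_l}$. Every column of $\psi_{pp}$ is therefore proportional to $\mu_p$, and the rank is one.

**Step 2. The graph is a cone over a plane curve.** By Step 1, $\psi_p=v(z)$ with $v'\ne0$ for some function $z(p)$. Put
$$
\hat p=(p,1),\qquad \Gamma=(\psi_p,\ \psi-p\cdot\psi_p),\qquad B=(c_p,\ c-p\cdot c_p).
$$
Taking differentials and using (12), we see that $\Gamma$, $B$ and $\mu$ depend only on $z$, and that
$$
B'=\mu\Gamma',\qquad \Gamma'\cdot\hat p=0 .\tag{13}
$$
Differentiation of the second relation gives $v'+(\Gamma''\cdot\hat p)z_p=0$. So $\Gamma''\cdot\hat p\ne0$, and $\Gamma',\Gamma''$ are linearly independent.

The function $D_\theta$ depends only on $z$ and has a simple zero $z=y(\theta)$. At this zero $c$, $B$ and $\mu$ have poles of orders exactly $1$, $2$ and $3$. The residue of the derivative $B'=\mu\Gamma'$ must vanish, which gives
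$$
\Gamma'''(y)\in\operatorname{span}\big(\Gamma'(y),\Gamma''(y)\big).
$$
As $\theta_0$ varies, $y$ covers an open set. Hence $\Gamma$ lies in an affine plane.

The affine functions $\gamma_z(P)=P_0-\Gamma(z)\cdot\hat p$, which define the tangent hyperplanes of $\Sigma_u$, therefore span a space $\mathcal E$ of dimension three.

We now use non-collinearity. It says that the linear parts of the $\gamma_z$ also span a space of dimension three. So a basis $e=(e_1,e_2,e_3)$ of $\mathcal E$ extends to affine coordinates $(e,\sigma)$ on $\mathbb C^{d+1}$.

Write $\gamma_z=\gamma(z)\cdot e$ and $R=\gamma\times\gamma'$. We regard $R$ as a vector of $\mathbb C^{d+1}$ with zero $\sigma$-components. Since $\gamma,\gamma',\gamma''$ are independent, so are $R,R',R''$. The equations $\gamma_z=\gamma_z'=0$ of $\Sigma_u$ become
$$
e=sR(z),\qquad\sigma\ \text{arbitrary}.
$$
The tangent space $T_z$ is spanned by $R(z)$, $R'(z)$ and the $\sigma$-axes.

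By (13), the affine function $B'(z)\cdot\hat p$ belongs to $\mathcal E$ for every $z$. So the class of $B(z)\cdot\hat p$ modulo $\mathcal E$ does not depend on $z$. Since $c=B\cdot\hat p$ on $\Sigma_u$, the function $c_\theta$ is admissible. After a rescaling of $\theta$,
$$
c_\theta=s\lambda_\theta(z)+A_\theta(\sigma),\qquad \lambda_\theta(z)=\frac1{y(\theta)-z}+\text{regular terms}.
$$
Let $\eta=wR'(\tilde y)+bR(\tilde y)+\tau$, where $\tau$ is parallel to the $\sigma$-axes. Then (7) reads
$$
\beta(\eta,\theta)=dc_\theta(\eta)=w\lambda_\theta'(\tilde y)+b\lambda_\theta(\tilde y)+dA_\theta(\tau).\tag{14}
$$

**Step 3. The function $c_\theta$ depends on $\theta$ only through $y(\theta)$.** By homogeneity we may take $\theta=R'(y)+\kappa R(y)+\tau$. Put $\chi=(\kappa,\tau)$ and $c_\theta=c(y,\chi)$. Let $\eta$ have the same form with parameters $(y+\varepsilon,\chi+\Delta)$, and let $K$ be the $\kappa$-component of $\Delta$. By (14),
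$$
\beta(\theta,\eta)=\frac1{\varepsilon^2}+\frac\kappa\varepsilon+O(1),\qquad
\beta(\eta,\theta)=\frac1{\varepsilon^2}-\frac{\kappa+K}\varepsilon+O(1).
$$
Taylor expansion gives
$$
\eta=(1+\varepsilon K)\theta+\varepsilon\theta_y+(\Delta-\varepsilon K\chi)\cdot\theta_\chi+O(\varepsilon^2).
$$
Hence
$$
\delta_\eta c_\theta=\Delta\cdot c_\chi+\varepsilon\,(c_y-K\chi\cdot c_\chi)+O(\varepsilon^2).
$$

For $z\ne y$, the terms $\xi_\eta c_\theta$ and $c_\eta\nabla_\eta c_\theta$ of (6) are regular at $\varepsilon=0$. So $\alpha=\alpha_2\varepsilon^{-2}+\alpha_1\varepsilon^{-1}+O(1)$, and the coefficient of $\varepsilon^{-2}$ in (6) is
$$
\Delta\cdot c_\chi+\alpha_2c=c(y,\chi+\Delta).
$$
The derivative $c_\chi$ has no pole at $z=y$, so $\alpha_2=1$. Thus $c=c^0(y)+\chi\cdot c^1(y)$, where $c^1$ is regular. The coefficient of $\varepsilon^{-1}$ now gives
$$
(2\kappa+K)\,\Delta\cdot c^1-K\chi\cdot c^1-\Delta\cdot c^1_y+(\alpha_1+\kappa+K)\,c=0 .
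$$
Only the last term can have a pole at $z=y$, so it vanishes. In what remains, the part quadratic in $\Delta$ is $K\,\Delta\cdot c^1$. Hence $c^1=0$, and
$$
c_\theta=k_y=s\lambda(y,z)+A_y(\sigma),\qquad\theta\in T_y .
$$

**Step 4. The curve is algebraic.** By (5), $k_yD_\theta$ lies in the span of $\psi_{u_1},\dots,\psi_{u_n}$. By linearity this holds for all $\theta\in T_y$. Take $\theta=R(y)$ and $\theta=R'(y)$, and extract the coefficient of $s$. We find that the holomorphic functions of $z$
$$
K_1=\lambda(y,z)\;\gamma(z)\cdot R(y),\qquad K_2=\lambda(y,z)\;\gamma(z)\cdot R'(y)
$$
lie in a finite-dimensional space independent of $y$. Let $\phi(z)$ be the vector formed by a basis of this space. At $z=y$ the function $\gamma(z)\cdot R(y)$ has a double zero and $\gamma(z)\cdot R'(y)$ has a simple zero. So $K_1=0$ and $K_2\neq0$ there.

Let $Z$ be the Zariski closure of the arc $(\gamma(z),\phi(z))$. It is irreducible. For generic $y$, the point $(\gamma(y),\phi(y))$ is a smooth point of $Z$ at which the map $[\gamma]:Z\dashrightarrow\mathbb P^2$ has maximal rank. Regard $K_1,K_2$ as linear forms in $\phi$. The identity
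$$
K_2\;\gamma\cdot R(y)=K_1\;\gamma\cdot R'(y)
$$
holds on the arc and hence on $Z$. Its differential at the chosen point gives $d\gamma\cdot R(y)=0$ on the tangent space of $Z$. Since also $\gamma(y)\cdot R(y)=0$, the rank of $[\gamma]$ is at most one. Therefore $[\gamma(z)]$ lies on an algebraic curve, and so does its dual $[R(z)]$.

Let $C$ be the normalization of the latter curve, and let $L$ be the pull-back of $\mathcal O(1)$. Then $P$ extends to a map $X\to\mathbb C^{d+1}$ with components in $\mathcal H$.

Now let $u$ vary. The condition that the degree be at most a given number is analytic in $u$, so by Baire's theorem the degree is bounded. Near a generic $u$ the curves thus form a holomorphic family. Normalizing its total space and using generic smoothness, we obtain a smooth family of curves $C$, and a holomorphic family of maps $P$.

Differentiation of $P_0=\psi(u,P_1,\dots,P_d)$ in local charts of this family gives
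$$
k_y=\frac{\gamma(z)\cdot de(\xi_\theta P)}{\gamma(z)\cdot de(\theta)},\qquad\theta\in T_y .
$$
The right side depends neither on the charts nor on the scale of $\gamma$. Near any point of $C$ we can take $\gamma$ holomorphic and non-zero. So $\lambda(y,\cdot)$ is a meromorphic section of $L$.

A pole of this section must be a zero of the denominator for an open set of $\theta\in T_y$. This means that the tangent lines at $z$ and $y$ coincide. The Gauss map of a plane curve other than a line is birational onto its image, so for generic $y$ the only pole is $z=y$.

Fix a disc $\Omega\subset C$ whose closure consists of such points $y$. By the residue theorem, every holomorphic section of $K_C\otimes L^{-1}$ vanishes on $\Omega$. Hence $H^1(L)=0$.

**Step 5. The kernel $k_y$ is normalized by finitely many jets.** For $\theta\in T_y$ and $\eta\in T_{\tilde y}$, equations (6) and (14) give
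$$
\xi_\eta c_\theta+\alpha c_\theta=\Phi_\eta,\qquad
\Phi_\eta=k_{\tilde y}\big(dk_y(\eta)-\nabla_\eta k_y\big)-dk_{\tilde y}(\theta)\,\delta_\eta c_\theta ,
$$
where $dk_y(\eta)$ and $dk_{\tilde y}(\theta)$ are evaluated as in (14). Regard $\Phi_\eta$ as a function of $(\theta,p)$, modulo functions of the form $\rho(\theta)c_\theta$. It lies in the span of the $n$ functions $\partial c_\theta/\partial u_l$. Since $\Phi_\eta$ is linear in $\eta\in T_{\tilde y}$, this remains true for $\eta=R(\tilde y)$.

Take distinct points $y_1,\dots,y_J\in\Omega$, and impose on numbers $a_1,\dots,a_J$ the conditions
$$
\sum a_j\Phi_{R(y_j)}\equiv0,\qquad
\sum a_j\lambda(y_j,z)\,R(y_j)\wedge R(z)=0,\qquad
\sum a_jA_{y_j}R(y_j)=0 .
$$
The terms of the second sum have components in $H^0(L^2)$. So the number of independent linear conditions is bounded independently of $J$, and for large $J$ there is a non-zero solution.

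The last two conditions say that
$$
\sum a_jk_{y_j}R(y_j)=f(z)\,sR(z)
$$
for a meromorphic function $f$ on $C$. Its poles are exactly the $y_j$ with $a_j\ne0$, so it is not constant. Put $Y=f(z)\,s\partial_s$. Then $\sum a_jk_{y_j}\nabla_{R(y_j)}=Y$.

The vector $\sum a_j\,dk_{y_j}(\theta)R(y_j)=d(fsR)(\theta)$ lies in $T_y$. By Step 3, the derivative of $c_\theta$ with respect to $\theta$ along this vector is zero. The first condition therefore becomes
$$
Yk_y=\sum a_j\lambda(y,y_j)\,k_{y_j}+\rho\,k_y\qquad\text{for generic }y,\tag{15}
$$
with $\rho$ independent of $p$.

The next argument is of a kind familiar from the rational Grassmannian (cf. [11]). Let $\mathcal B$ be the space of meromorphic admissible functions with poles only over $\Omega$. Let $\mathcal W$ be the span of all $\partial_y^lk_y$ with $y\in\Omega$ and $l\ge0$. Comparison of principal parts gives $\mathcal B=\mathcal W\oplus\mathcal H$. The projection onto $\mathcal H$ is
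$$
\pi(s\lambda+A)=s\lambda+A+\frac1{2\pi i}\oint_{\partial\Omega}\lambda(y)\,k_y\,dy\qquad(z\notin\overline\Omega).
$$
So $\pi(Yk_y)$ is holomorphic in $y\in\Omega$. By (15) it vanishes identically, together with all its $y$-derivatives. Thus $Y\mathcal W\subset\mathcal W$.

Let $F$ be the characteristic polynomial of $Y$ on the finite-dimensional space $\mathcal B/\mathcal W$. Then $F(Y)\mathcal B\subset\mathcal W$, and $F(Y)(s\lambda)=sF(f)\lambda$.

Choose a finite non-empty set $Q\subset C\setminus\Omega$ containing all zeros of $F(f)$ outside $\Omega$. Choose $\nu>m$ larger than their multiplicities. If $s\lambda\in\mathcal B$ vanishes to order $\nu$ on $Q$, then $s\lambda/F(f)\in\mathcal B$, and so $s\lambda\in\mathcal W$. Hence $\pi(s\lambda+A)$ depends only on $A$ and on the first $\nu$ Taylor coefficients of $\lambda$ at the points of $Q$.

Mark charts at these points. Let $\ell$ be $\pi$ written in a basis of $\mathcal H$, and put $E_a=\ell(P_a)$. At the given point of the moduli space, the family (9) with these data has the given function $\psi(u,\cdot)$. Its kernel there is the given $k_y$, because $\ell(k_y)=0$. The Lemma shows that the two families are equivalent. ∎

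**Remark.** Step 1 does not use non-collinearity, so no non-degenerate integrable $\psi$ has $\operatorname{rank}\psi_{pp}\ge2$. In particular, the Vlasov equation of Example 1 is not integrable for $d\ge2$.

## 5. Degenerations

With few fields, only curves of low degree remain. In Theorem 1 the velocities lie on the dual curve $[\gamma(z)]$. Let $m^*\ge2$ be its degree.

A generic $\theta$ lies in $m^*$ tangent hyperplanes $T_{y_1},\dots,T_{y_{m^*}}$, with distinct $y_j\notin Q$. By (11), all the functions $k_{y_j}D_\theta$ belong to the span of the derivatives $\psi_{u_l}$. This span is preserved by equivalence. The functions $k_{y_j}$ have different poles, so they are independent. Therefore
$$
2\le m^*\le n.\tag{16}
$$
In Case 1 the velocity curve $(W',\,W-zW')$ has degree $n$. So the bound is attained for every $n\ge2$.

**Degeneration 1: two fields.** Let $n=2$, with non-collinear velocities. By (16) the curve is a conic. Take $R=(1,z,z^2)$, so that $\gamma(z)\cdot R(y)=(y-z)^2$ up to a factor depending only on $z$.

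Up to the same factor, the span of $\psi_{u_1},\psi_{u_2}$ contains $(y-z)k_y$ and $(y-z)^2k_y$. So it equals $(y-z)k_y\cdot\operatorname{span}(1,z)$ for every $y$. It follows that the functions $(y-z)k_y$ are proportional for different $y$. Setting $s=0$ shows that $A_y=0$. Hence
$$
k_y=\frac{s\,q(z)}{q(y)\,(y-z)},\qquad\deg q\le3 .
$$

We may thus take $\ell$ to consist of $A$ and the restriction of $\lambda$ to the zero divisor of $q$, regarded as a section of $\mathcal O(3)$. The family (9) then has a fixed vertex, and its conics contain a fixed subscheme of length three. By (16) it is an open subset of the net of all such conics.

Up to projective transformations, a conic has three effective divisors of degree three, of types $1+1+1$, $2+1$ and $3$. Up to affine transformations of $P$ and changes of the fields, the complete list for every $d\ge2$ is therefore
$$
\psi=\frac{u_1p_1p_2}{p_1+u_2p_2},\qquad
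\psi=u_1\frac{p_1^2}{p_2}+u_2p_1,\qquad
\psi=\frac{p_1^2}{p_2}+u_1p_1+u_2p_2 .
$$

**Degeneration 2: one field.** For $d=n=1$ put $f_i=\psi_u/(\psi_p|_{p=p^i}-\psi_p)$. The functional equation solved in [1] states the following. For arbitrary $p^i,p^j$, the equations $\partial_ip=f_i\,\partial_iu$ are compatible by virtue of $\partial_ip^j=f_i|_{p=p^j}\,\partial_iu$, with a value of $\partial_i\partial_ju$ independent of $p$.

**Theorem 2.** *Let $n=1$.*

*(a) Let $d=1$ and $\psi_u\psi_{pp}\not\equiv0$. Suppose that there is one three-component reduction $r^i_t=v^ir^i_x$ with distinct $v^i$ and with all $\partial_iu\not\equiv0$. Then $\psi$ satisfies the functional equation of [1]. Two components do not suffice.*

*(b) For any $d$, a non-degenerate integrable $\psi$ is brought by a linear transformation of $P$ to a solution $\psi(u,p_1)$ of that equation.*

*Proof.* (a) Put $v=\psi_p$, and for a polynomial $q(v)$ set
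$$
\mathcal Lq=\frac{\psi_{uu}}{\psi_u}\,q-\psi_{up}\,q'+\frac12\psi_u\psi_{pp}\,q''.
$$
Let $q_{ij}=(v-v^i)(v-v^j)$ and $m_{ij}=\partial_jv^i/\partial_ju$. Cross-differentiate the equations $\partial_ip=\psi_u\partial_iu/(v^i-v)$, and multiply the result by $q_{ij}^2/\big((v^j-v^i)\psi_u\,\partial_iu\,\partial_ju\big)$. This gives
$$
\mathcal Lq_{ij}=-\frac{\partial_i\partial_ju}{\partial_iu\,\partial_ju}\,q_{ij}
+\frac{m_{ij}(v^j-v)^2-m_{ji}(v^i-v)^2}{v^j-v^i}.\tag{17}
$$
The polynomials $q_{12},q_{13},q_{23}$ form a basis of the polynomials of degree at most two. So for all $u$ in an open set, $\mathcal L$ maps this space into itself.

Now take arbitrary $v^i=\psi_p|_{p=p^i}$ and $v^j=\psi_p|_{p=p^j}$ with $v^i\ne v^j$. The polynomials $q_{ij}$, $(v^i-v)^2$, $(v^j-v)^2$ also form a basis. Hence (17) holds for some coefficients independent of $p$. Evaluation at $p=p^i$ gives
$$
m_{ij}=(\psi_{up}+\psi_{pp}f_j)\big|_{p=p^i}.
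$$
This is exactly the relation $\partial_jp^i=f_j|_{p=p^i}\,\partial_ju$, and likewise with $i,j$ interchanged. So the functional equation holds.

For two components, define $\psi$ by $F(\psi+p)+G(\psi-p)=u$ with arbitrary $F,G$. There is a reduction with $v^1=1$, $v^2=-1$, $u=r^1+r^2$ and $\Lambda=F(\psi+p)-r^1$. The graph of $\psi(0,\cdot)$ is an arbitrary generic curve. For solutions of the functional equation, however, $\psi_{ppp}/\psi_{pp}^2$ is a rational function of $\psi_p$ [1, Section 4].

(b) For $d\ge2$, inequality (16) shows that the velocities are collinear. So $V_u=\{\eta: D_\eta\equiv0\}$ has dimension $d-1$.

Let $\eta(u)\in V_u$. Its spatial part lies in $\ker\psi_{pp}$. Hence $\nabla_\eta D_\theta=0$, and by (12) the function $\nabla_\eta c_\theta$ does not depend on $p$. From (5) we get
$$
\xi(u,\theta)\,\nabla_\eta\psi_u=(\nabla_\eta c_\theta)\,D_\theta .
$$
The functions $D_\theta$ for different $\theta$ are not all proportional, so $\nabla_\eta\psi_u=0$. Differentiating $D_{\eta(u)}=0$ with respect to $u$, we obtain $\eta'(u)\in V_u$.

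Thus $V_u$ is constant, and a linear transformation gives $\psi=\psi(u,p_1)$. A generic solution of (4) with $N=3$ yields a reduction of this one-dimensional equation with $v^i=\theta^i_0/\theta^i_1$. Part (a) now applies. ∎

## 6. Conclusion

We have classified the non-degenerate integrable Vlasov-type equations with non-collinear velocities, for any number of space variables and fields. All of them are algebraic in the momenta, so transcendental solutions such as the generic one of [1] require collinear velocities. The proof of completeness uses only the two-component equation (6). In this class, compatibility for two waves therefore implies the existence of reductions with any number of waves, possibly after passing to an equivalent set of fields.

Three cases lie outside our results: collinear velocities with several fields, degenerate equations, and reductions whose wave vectors $\theta^i$ are confined to a proper subvariety.
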